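\documentclass[12pt]{amsart}

\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\cI{\mathcal{I}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\newcommand{\Mustata}{Musta\c{t}\u{a}}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Multiplier ideals of arrangements: a direct proof]
{A direct proof of the formula for multiplier ideals of hyperplane
arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 14B05; Secondary 14F18, 52C35}
\keywords{Multiplier ideals, hyperplane arrangements, divisorial valuations}

\begin{abstract}
We give a short proof of \Mustata's formula for the multiplier ideals of a
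hyperplane arrangement. It starts from the definition, and uses no arc
spaces, wonderful models or integrals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a nonzero regular function on a smooth complex variety $X$. Its
multiplier ideals $\cI(X,f^{\lambda})$ measure the singularities of the
hypersurface $(f=0)$; the standard reference is \cite{Laz}. Membership in
$\cI(X,f^{\lambda})$ is decided by a list of inequalities, one for each
divisor over $X$, and computing the ideal means reducing this list to an
explicit finite one. Howald \cite{How} solved the corresponding problem for
monomial ideals, and \Mustata\ \cite{Mus} solved it for hyperplane
arrangements. The purpose of this note is to give a short and elementary
proof of the latter result.

Let $\cA$ be a central arrangement in $V=\CC^n$, consisting of distinct
hyperplanes $H_1,\ldots,H_d$. Choose a linear form $h_i$ defining $H_i$ and
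put $f=h_1\cdots h_d$. A \emph{flat} is an intersection of one or more of the
$H_i$, and $L'(\cA)$ is the set of flats. For a flat $W$ we write $I_W$ for
its ideal, $r(W)$ for its codimension, and $s(W)$ for the number of $i$ with
$W\subseteq H_i$. A power of an ideal with exponent $\leq 0$ is understood to
be the unit ideal.

\begin{theorem}[\Mustata]\label{main}
For every $\lambda\in\QQ_{>0}$,
\begin{equation}\label{formula}
\cI(V,f^{\lambda})=
\bigcap_{W\in L'(\cA)}I_W^{\lfloor\lambda s(W)\rfloor-r(W)+1}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The zero locus of $\cI(V,f^{\lambda})$ is the union of the flats $W$ with
$r(W)\leq\lambda s(W)$. The log canonical threshold of $f$ is
$\lc(f)=\min_{W\in L'(\cA)}r(W)/s(W)$.
\end{corollary}

We know of three earlier proofs of the theorem. The original one rests on the
description of multiplier ideals by contact loci in arc spaces, due to Ein,
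Lazarsfeld and \Mustata\ \cite{ELM}, followed by a combinatorial analysis of
these loci. Teitler \cite{Tei} gave a shorter proof by computing on an
explicit log resolution. Its main input is the theorem of De~Concini and
Procesi \cite{DP} that blowing up the flats in a suitable order turns $\cA$
into a normal crossing divisor. Saito \cite[Theorem~3]{Sai} proved a more
general formula, for locally conical divisors. He uses the $L^2$ description
of multiplier ideals and induction on strata. The inductive step is an
extension theorem, proved by separating homogeneous components and summing a
series of integrals.

The proof below needs none of these tools, and it has no induction. Given any
divisor $E$ over $V$, we let $W_j$ be the intersection of those $H_i$ for
which $\ord_E(h_i)\geq j$. Adding the inequalities that (\ref{formula})
prescribes for $W_1,W_2,\ldots$ gives the inequality for $E$. Apart from
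linear algebra, the only thing used is a three-line estimate for a Jacobian.

The ingredients have appeared before. The flats $W_j$, and coordinates adapted
to them, are used in \cite{Mus} for arcs in place of divisors. Remark~1.2 of
that paper restates the theorem in terms of divisors, once it has been
proved, and contains the easy inclusion. The Jacobian estimate is standard,
and the idea of comparing an arbitrary valuation with a monomial one underlies
the proofs of Howald's theorem by H\"ubl and Swanson \cite[\S4]{HS} and by
Jonsson and \Mustata\ \cite[\S8]{JM}. Our contribution is to attach the flats
directly to $E$ and to sum over $j$. This removes from the original argument
the theorem of \cite{ELM}, the decomposition of contact loci, the reduction
to essential arrangements and the passage to complete flags.

Section~1 contains the complete proof. In Section~2 we observe that the same
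argument applies to weighted arrangements of affine subspaces, and we recover
Teitler's refinement of the formula.

\section{Proof of the formula}

We begin with the definition. A \emph{divisor over $V$} is a prime divisor
$E$ on a smooth variety $V'$ equipped with a proper birational morphism
$\pi\colon V'\to V$. The order of vanishing along $E$ is a valuation
$\ord_E$, which is nonnegative on polynomials and zero on nonzero constants.
Let $k_E\geq 0$ be the order along $E$ of
$\pi^*(dx_1\wedge\cdots\wedge dx_n)$, where $x_1,\ldots,x_n$ is any system of
linear coordinates on $V$. A nonzero polynomial $g$ lies in
$\cI(V,f^{\lambda})$ if and only if
\begin{equation}\label{def}
\ord_E(g)+k_E+1>\lambda\ord_E(f)
\end{equation}
for every divisor $E$ over $V$. Indeed, the usual definition
$$\cI(V,f^{\lambda})=
\pi_*\cO_{V'}\big(K_{V'/V}-\lfloor\lambda\,\pi^*{\rm div}(f)\rfloor\big)$$
imposes (\ref{def}) for the prime divisors on one log resolution $V'$. The
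result does not depend on the resolution \cite[Theorem~9.2.18]{Laz}, and each
$E$ appears on some log resolution.

\begin{lemma}\label{jac}
For every divisor $E$ over $V$ and every system of linear coordinates,
$k_E+1\geq\sum_{\ell=1}^n\ord_E(x_{\ell})$.
\end{lemma}

\begin{proof}
Near a general point of $E$ write $\pi^*x_{\ell}=t^{a_{\ell}}u_{\ell}$, where
$t$ is an equation of $E$ and $u_{\ell}$ is a unit. Then
$\pi^*dx_{\ell}=t^{a_{\ell}}(du_{\ell}+a_{\ell}u_{\ell}\,dt/t)$. Since
$dt\wedge dt=0$, the wedge product of these forms has order at least
$\sum_{\ell}a_{\ell}-1$ along $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$ be a nonzero polynomial. For a flat $W$, let $\ord_W(g)$ be the
largest $q$ such that $g\in I_W^q$. In coordinates with
$I_W=(x_1,\ldots,x_r)$, this is the least value of
$\alpha_1+\cdots+\alpha_r$ over the monomials $x^{\alpha}$ occurring in $g$.
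The right-hand side of (\ref{formula}) contains $g$ exactly when
\begin{equation}\label{flat}
\ord_W(g)+r(W)>\lambda s(W)
\end{equation}
for every flat $W$. Now (\ref{flat}) is the case of (\ref{def}) in which $E$
is the exceptional divisor of the blowing-up of $W$ (or $W$ itself, if
$r(W)=1$), because then $\ord_E=\ord_W$ and $k_E=r(W)-1$. This proves the
inclusion $\subseteq$.

Conversely, suppose that (\ref{flat}) holds for all flats. Let $E$ be a
divisor over $V$, and put $v=\ord_E$ and $m=\max_iv(h_i)$. If $m=0$, then
$v(f)=0$ and (\ref{def}) is clear. Otherwise consider the flats
$$W_j=\bigcap_{v(h_i)\geq j}H_i\qquad(1\leq j\leq m),$$
and put $r_j=r(W_j)$. These subspaces are nested, so there are linear
coordinates in which $I_{W_j}=(x_1,\ldots,x_{r_j})$ for all $j$. If
$\ell\leq r_j$, then $x_{\ell}$ is a linear combination of forms $h_i$ with
$v(h_i)\geq j$, hence $v(x_{\ell})\geq j$. Thus, for a given $\ell$, at most
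$v(x_{\ell})$ indices $j$ satisfy $\ell\leq r_j$.

Among the monomials occurring in $g$, choose $x^{\alpha}$ with $v(x^{\alpha})$
minimal, so that $v(g)\geq v(x^{\alpha})$. Then
\begin{align*}
v(g)+k_E+1
&\geq\sum_{\ell=1}^n(\alpha_{\ell}+1)\,v(x_{\ell})
&&\text{by Lemma~\ref{jac}}\\
&\geq\sum_{j=1}^m\sum_{\ell=1}^{r_j}(\alpha_{\ell}+1)
&&\text{by the count above}\\
&>\lambda\sum_{j=1}^m s(W_j)
&&\text{by (\ref{flat}) for each $W_j$}\\
&\geq\lambda\sum_{i=1}^d v(h_i)
&&\text{as $W_j\subseteq H_i$ for $1\leq j\leq v(h_i)$.}
\end{align*}
The last expression is $\lambda v(f)$, so (\ref{def}) holds.
\end{proof}

\begin{example}
Let $f=xy(x+y)$ on $\CC^2$, and let $v=\ord_E$ be the monomial valuation with
$v(x)=3$ and $v(y)=2$. Then $W_1=W_2=\{0\}$ and $W_3=(x=0)$. The inequality
for $E$ follows by adding twice the inequality for the origin to the one for
the line. Correspondingly, $k_E+1=2+2+1$ and $v(f)=3+3+1$.
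\end{example}

\begin{proof}[Proof of Corollary~\ref{cor}]
The exponent of $I_W$ in (\ref{formula}) is positive precisely when
$r(W)\leq\lambda s(W)$, which gives the first assertion. The second follows,
since $\lc(f)$ is the least $\lambda$ for which the zero locus is nonempty.
\end{proof}

\section{Weighted arrangements of subspaces}

This section is not needed for Theorem~\ref{main}. We record what the same
argument gives when the arrangement need not be reduced, central, or made of
hyperplanes.

Let $Z_1,\ldots,Z_d$ be nonempty proper affine subspaces of $V$, with real
weights $c_1,\ldots,c_d\geq 0$. A flat is now a nonempty intersection of one
or more of the $Z_i$, and its weight is $c(W)=\sum_{Z_i\supseteq W}c_i$. For
an ideal $I$, put $\ord_E(I)=\min_{h\in I}\ord_E(h)$. The mixed multiplier
ideal $\cI(V,I_{Z_1}^{c_1}\cdots I_{Z_d}^{c_d})$ is defined by the
inequalities (\ref{def}), with $\sum_ic_i\ord_E(I_{Z_i})$ on the right-hand
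side.

\begin{theorem}\label{weighted}
With $W$ running over all flats,
$$\cI(V,I_{Z_1}^{c_1}\cdots I_{Z_d}^{c_d})=
\bigcap_W I_W^{\lfloor c(W)\rfloor-r(W)+1}.$$
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{main}, replace $H_i$ by $Z_i$, $v(h_i)$ by
$v(I_{Z_i})$, and $\lambda s(W)$ by $c(W)$. The inclusion $\subseteq$ holds
because $\ord_W(I_{Z_i})$ is $1$ if $W\subseteq Z_i$ and $0$ otherwise.

For the converse, note that every $W_j$ contains $\pi(E)$. It is therefore a
flat, and we may place the origin in $W_1$. A linear form vanishing on $W_j$
is then a sum of linear forms, each vanishing on some $Z_i$ with
$v(I_{Z_i})\geq j$. Hence $v(x_{\ell})\geq j$ for $\ell\leq r_j$, as before,
and the same four inequalities give
\[
v(g)+k_E+1>\sum_{j=1}^m c(W_j)\geq\sum_{i=1}^d c_i\,v(I_{Z_i}).\qedhere
\]
\end{proof}

Adding inequalities once more shows that many flats can be omitted.

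\begin{corollary}\label{building}
Let $\cG$ be a set of flats such that every flat $W$ can be written as
$U_1\cap\cdots\cap U_p$, with $U_1,\ldots,U_p\in\cG$,
$r(W)=\sum_ar(U_a)$ and $c(W)=\sum_ac(U_a)$. Then in Theorem~\ref{weighted}
it suffices to intersect over $W\in\cG$.
\end{corollary}

\begin{proof}
Since the codimensions add, there are coordinates in which the $U_a$ are
defined by disjoint sets of variables, whose union defines $W$. Looking at
monomials, we get $\ord_W(g)\geq\sum_a\ord_{U_a}(g)$ for every $g\neq 0$. The
sum of the inequalities $\ord_{U_a}(g)+r(U_a)>c(U_a)$ therefore implies
$\ord_W(g)+r(W)>c(W)$.
\end{proof}

\begin{example}
Suppose that the $Z_i$ are hyperplanes and that $\cG$ is a building set in
the sense of \cite{DP} (see \cite[Definition~1.2]{Tei}). Given a flat $W$,
let $U_1,\ldots,U_p$ be the minimal elements of $\cG$ containing it. By
definition, $W$ is their transversal intersection, and each $Z_i\supseteq W$
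is the transversal intersection of the subspaces $Z_i+U_a$. Such a hyperplane
$Z_i$ thus contains exactly one $U_a$, so $c(W)=\sum_ac(U_a)$.
Corollary~\ref{building} applies, and we recover \cite[Theorem~1.4]{Tei}.
\end{example}

\begin{remark}
Resolution of singularities entered only in matching (\ref{def}) with the
usual definition. If one defines multiplier ideals by (\ref{def}), allowing
$V'$ to be normal, then the statements and proofs above hold over an
algebraically closed field of any characteristic.
\end{remark}

\end{document}
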